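\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{rems}{Remarks}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ga}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

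\title{Volume Forms of Classical Degree for Left-Covariant Differential
Calculi on All Simple Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected complex simple Lie group and let $q$ be
transcendental. We show that $\mathcal{O}_q(G)$ has a connected left-covariant
differential calculus of finite rank which ends in degree $\dim G$ with a
volume form, satisfies Stokes' theorem and Poincar\'e duality, and whose
cohomology contains that of $G$. It is a quotient of an explicit calculus of
finite total rank whose cohomology is exactly that of $G$. We also prove that
bicovariant calculi, of whatever dimension, cannot behave in this way: if such
a calculus has a volume form and the cohomology of $G$ survives in it, then its
top degree exceeds $\dim G$.
\end{abstract}

\noindent
\textbf{MSC (2020):} 17B37, 58B32, 46L87, 19D55\\
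\textbf{Keywords:} quantum groups, noncommutative differential calculus,
volume form, cyclic homology

\section{Introduction}

The 3D-calculus of S.\,L.~Woronowicz \cite{W1} on $\mathrm{SU}_q(2)$ imitates
the de Rham complex of a closed oriented manifold. It ends in degree three with
a single left-invariant form, the Haar state turns this form into an integral
satisfying Stokes' theorem, and its cohomology is that of the 3-sphere.
I.~Heckenberger \cite{H} classified the calculi of this kind on
$\mathrm{SL}_q(2)$. Under natural assumptions there are eleven of them. All
have top degree three and the classical cohomology, and none is bicovariant.

Much less is known in higher rank. Bicovariant calculi cannot have the
classical number of one-forms \cite{BM}. Their standard exterior algebras end
one degree too late for $\mathrm{SL}_q(N)$ \cite{Sch} and may not end at all
for the orthogonal groups \cite{HS1}. For their cohomology see \cite{HS2}.
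Left-covariant calculi of classical dimension were constructed by
K.~Schm\"udgen and A.~Sch\"uler on $\mathrm{SL}_q(N)$ \cite{SS1,SS2}. For
general $G$ there is a semiclassical first order theory \cite{MT}, and recent
work on flag manifolds \cite{OS} names the quantum groups themselves as its
eventual goal. J.~Kustermans, G.\,J.~Murphy and L.~Tuset \cite{KMT} developed
the theory of integration for left-covariant calculi, but it needs an integral
as its input. We know of no published example in degree $\dim G$ for an
exceptional group.

The purpose of this paper is to decide, for all simple $G$ at once, whether the
orientation of $G$ can be quantized inside a covariant calculus of finite rank.
Mere existence of a form of top degree would say little, so we ask that it
represent the fundamental class. For all calculi considered below there is a
canonical algebra homomorphism $\chi$ from $H^*(G,\C)$ to the de Rham
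cohomology, and a volume form is called essential if its class is nonzero and
lies in the image of $\chi$.

The answer is positive for left-covariant calculi. By Theorem~\ref{t-main},
every $\mathcal{O}_q(G)$ has a connected left-covariant calculus with an
essential volume form of degree $\dim G$, a nondegenerate wedge product,
Stokes' theorem and Poincar\'e duality. For real $q$ it is a $*$-calculus for
the compact form. It is a quotient of an explicit calculus of finite total rank
for which $\chi$ is an isomorphism (Theorem~\ref{t-cohom}). For
$\mathrm{SL}_q(2)$ it is one of the eleven calculi of \cite{H}.

The answer is negative for bicovariant calculi, whatever their dimension
(Corollary~\ref{c-bicov}). The reason is that a volume form commutes with
functions up to a character $\sigma$, and an essential volume form exists for
some characters but not for others. Theorem~\ref{t-mod} shows that only a
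shifted Weyl group orbit, up to torsion, can be obstructed, and that the
characters of finite order are obstructed. These are the only characters
compatible with bicovariance.

Two things are not claimed. The ranks of our calculi in the intermediate
degrees need not be the classical ones. Moreover, in rank at least two we do
not know whether the calculus with the volume form has cohomology beyond
$H^*(G,\C)$.

The proofs translate the problem into cyclic homology. The link between
integrals and twisted cyclic cocycles is from \cite{KMT}. The cyclic module we
use is the one of Khalkhali--Rangipour \cite{KR} and Taillefer \cite{Ta},
restricted to weight zero. The condition to be checked, that the fundamental
class lies in the image of Connes' operator, is modelled on Van den Bergh's
exact Calabi--Yau property \cite{VdB}. We check it by combining Goodwillie's
homotopy formula \cite{Go} with the quantum version of Kostant's theorem.
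Related computations of Hopf-cyclic cohomology are in \cite{KaS}.

Section~\ref{s-calc} describes calculi by chains in the bar complex.
Section~\ref{s-dual} collects facts on the dual Hopf algebra. The explicit
calculus and its cohomology are the subject of Section~\ref{s-cohom}, and
Section~\ref{s-cyclic} contains the cyclic homology. The main results are
proved in Section~\ref{s-main} and compared with the list of \cite{H} in
Section~\ref{s-sl2}.

Algebras and tensor products are over $\C$, the number $q\in\C$ is
transcendental, and Sweedler's notation is used.

\section{Left-covariant calculi and their integrals}\label{s-calc}

Let $\A=\mathcal{O}_q(G)$, with Haar functional $h$. In Section~\ref{s-dual} we
fix a Hopf subalgebra $\U$ of the Hopf dual $\A^\circ$. A \emph{calculus} is a
left-covariant differential calculus $\Ga^\wedge$ over $\A$, generated by $\A$
and $\dif\A$, whose quantum tangent space is contained in $\U$ (see \cite{W2}
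and \cite[Chapter~14]{KS}). We have $\Ga^\wedge=\A\ot\La$, where $\La$ is the
algebra of left-invariant forms. The calculus is \emph{finite} if
$\dim\La<\infty$, and \emph{connected} if the constants are the only closed
functions.

Put $\omega(a)=S(a_{(1)})\dif a_{(2)}$ and
$\alpha\ra a=S(a_{(1)})\alpha a_{(2)}$. Then
\begin{equation}\label{e-basic}
\begin{gathered}
\omega(a)\ra b=\omega(ab)-\eps(a)\omega(b),\qquad
(\alpha\wedge\beta)\ra a=(\alpha\ra a_{(1)})\wedge(\beta\ra a_{(2)}),\\
\dif\omega(a)=-\omega(a_{(1)})\wedge\omega(a_{(2)}).
\end{gathered}
\end{equation}

Let $C_k=C_k(\U)=(\U/\C1)^{\ot k}$ be the normalized bar complex. If the
letters are taken from $\ker\eps\cong\U/\C1$, its differential is
\[
\partial(u^1|\cdots|u^k)=\sum_{i=1}^{k-1}(-1)^i\,
u^1|\cdots|u^iu^{i+1}|\cdots|u^k .
\]
Its homology is $H_*(\U)=\Tor^\U_*(\C,\C)$, with dual
$H^*(\U)=\Ext^*_\U(\C,\C)$. Both $C_k$ and $\U^{\ot k}$ are right
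$\U$-comodules under
\[
\delta(u)=u_{[0]}\ot u_{[1]}
=(u^1_{(1)}|\cdots|u^k_{(1)})\ot u^1_{(2)}\cdots u^k_{(2)} .
\]

\begin{lemma}\label{l-chains}
Finite calculi correspond bijectively, by $\La=\K^*$, to the
finite-dimensional graded subspaces $\K\subset C$ such that
\begin{equation}\label{e-K}
\K_0=\C,\quad \K_{k+l}\subset\K_k\ot\K_l,\quad \partial\K\subset\K,\quad
\delta\K\subset\K\ot\U .
\end{equation}
The tangent space is $\K_1$. The de Rham complex is
$\bigoplus_V V^*\ot\Hom(\K,V)$, where $V$ runs through the simple
$\A$-comodules and $\Hom(\K,V)$ is a quotient of the standard complex
$\Hom(C,V)$ for $\Ext_\U(\C,V)$.
\end{lemma}

\begin{proof}
The left-invariant forms of the universal calculus over $\A$ constitute the
tensor algebra of $\A/\C1$. The algebras $\La$ are its quotients by graded
ideals which are stable under $\dif$ and $\ra$. Pair $u^1|\cdots|u^k$, where
$u^i\in\ker\eps$, with $\omega(a_1)\wedge\cdots\wedge\omega(a_k)$ by
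$\prod u^i(a_i)$. By \eqref{e-basic} the transposes of $\wedge$, $\dif$ and
$\ra$ are deconcatenation, $\partial$ and $\delta$. So the annihilators of the
ideals in question are the spaces \eqref{e-K}. The last assertion follows from
the Peter--Weyl decomposition and the formula
$\dif(a\alpha)=a_{(1)}\omega(a_{(2)})\wedge\alpha+a\,\dif\alpha$.
\end{proof}

In particular, restriction of cochains to $\K$ gives an algebra homomorphism
\[
\chi:H^*(\U)\longrightarrow H^*(\La)\subset H^*(\Ga^\wedge).
\]
If $\A$ is a Hopf $*$-algebra, then $\omega(a)^*=-\omega(S(a)^*)$. Hence
$\Ga^\wedge$ is a $*$-calculus if $\K$ is stable under
$(u^1|\cdots|u^k)^*=(u^k)^*|\cdots|(u^1)^*$.

\begin{defin}
Let $\sigma\in\U$ be group-like. A \emph{$\sigma$-integral} of degree $m$ is a
chain $z\in C_m$ with $\partial z=0$ and $\delta z=z\ot\sigma$. It is
\emph{essential} if its class in $H_m(\U)$ is nonzero.

A finite calculus has a \emph{volume form} of degree $m$ if $\dim\La^m=1$ and
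$\La^{m+1}=0$. Then $\K_m=\C z$ and $\delta z=z\ot\sigma$ for a group-like
element $\sigma$, called the \emph{modulus}. The volume form is
\emph{essential} if $\chi(H^m(\U))\neq0$, or equivalently if $z$ is an
essential $\sigma$-integral.
\end{defin}

Every chain $z\in C_m$ lies in some space \eqref{e-K}. Indeed, choose a
finite-dimensional right coideal $X\ni1$ containing the letters of $z$, and
take the span of all $u^1|\cdots|u^k$ with $u^i\in X^{m_i}$ and
$\sum m_i\le m$.

\begin{lemma}\label{l-frob}
Let $\Ga^\wedge$ be a finite calculus and let $z\in\K_m$ be a nonzero
$\sigma$-integral. Then $\Ga^\wedge$ has a quotient calculus
$\Ga_z^\wedge=\A\ot\La_z$ with the following properties.

(i) It has a volume form of degree $m$, dual to $z$, and the products
$\La_z^k\times\La_z^{m-k}\to\La_z^m$ are nondegenerate. Its tangent space
consists of the elements $(\id\ot\varphi)(z)$, $\varphi\in C_{m-1}^*$.

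(ii) The functional $\int a\alpha=h(a)z(\alpha)$ vanishes on exact forms, and
it induces nondegenerate pairings
$H^k(\Ga_z^\wedge)\times H^{m-k}(\Ga_z^\wedge)\to\C$.

(iii) If $\Ga^\wedge$ is a $*$-calculus and $z^*=z$, then $\Ga_z^\wedge$ is a
$*$-calculus.
\end{lemma}

\begin{proof}
As a functional on $\La$, the chain $z$ satisfies $z\circ\dif=0$ and
$z(\alpha\ra a)=\sigma(a)z(\alpha)$. Consider the right ideal
$J=\{\alpha\mid z(\alpha\wedge\La)=0\}$. It is stable under $\dif$ by the
Leibniz rule, and under $\ra$ because
\[
(\alpha\ra a)\wedge\beta
=\bigl(\alpha\wedge(\beta\ra S^{-1}(a_{(2)}))\bigr)\ra a_{(1)} .
\]
For $\gamma\in J^{m-1}$ apply $z$ to the identity
\[
\dif(\gamma\ra a)=(\dif\gamma)\ra a-\omega(a_{(1)})\wedge(\gamma\ra a_{(2)})
+(-1)^{m-1}(\gamma\ra a_{(1)})\wedge\omega(a_{(2)}).
\]
This gives $z(\omega(a_{(1)})\wedge(\gamma\ra a_{(2)}))=0$ for all
$a\in\A$ and $\gamma\in J^{m-1}$. Since
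\[
\omega(a)\wedge\gamma
=\omega(a_{(1)})\wedge\bigl((\gamma\ra S^{-1}(a_{(3)}))\ra a_{(2)}\bigr),
\]
we get $z(\omega(a)\wedge\gamma)=0$. Hence $J$ is also a left ideal, and it is
the largest ideal contained in $\ker z$. Put $\La_z=\La/J$. Then (iii) is
clear. So is (i), since $\La_z^k$ embeds into $(\La_z^{m-k})^*$ for every $k$.

From $h(a_{(1)})a_{(2)}=h(a)1$ and $\omega(1)=0$ we obtain
$\int\dif(a\alpha)=0$. Moreover,
\[
\int a\alpha\wedge\beta b=h(ab_{(1)})\,\sigma(b_{(2)})\,z(\alpha\wedge\beta).
\]
So the finite-dimensional subcomplexes belonging to $V$ and to its dual are
paired nondegenerately, and their differentials are adjoint up to sign. This
proves (ii).
\end{proof}

\section{The dual Hopf algebra and its homology}\label{s-dual}

Let $\g$ be the Lie algebra of $G$. We write $\alpha_1,\ldots,\alpha_r$ for the
simple roots, $Q\subset P$ for the root and weight lattices, $W$ for the Weyl
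group and $\rho$ for the half sum of the positive roots. The order
$\mu\le\nu$ means $\nu-\mu\in Q^+$. Short roots have square length $2$, and
$q_i=q^{(\alpha_i,\alpha_i)/2}$. Put
\[
n=\dim G=2\ell(w_0)+r,\qquad \mu_w=\rho-w\rho\quad(w\in W).
\]
The elements $\mu_w$ are distinct, and $0\le\mu_w\le2\rho$.

The characters of $\A$ form the group $\Hom(P,\C^\times)$. For $\beta\in Q$ let
$k_\beta$ be the character $\nu\mapsto q^{-(\beta,\nu)}$, and let
$k_i=k_{\alpha_i}$. Let $T$ be the group of those characters which have a
nonzero power of the form $k_\beta$. Then $T\ot_{\mathbb{Z}}\C\cong\C^r$. We
define $\U\subset\A^\circ$ to be the algebra generated by $U_q(\g)$ and $T$.

We normalize the Chevalley generators so that
\begin{gather}
\Delta(E_i)=E_i\ot k_i+1\ot E_i,\qquad \Delta(F_i)=F_i\ot k_i+1\ot F_i,
\label{e-copr}\\
E_iF_j-q^{(\alpha_i,\alpha_j)}F_jE_i
=\delta_{ij}\frac{1-k_i^2}{q_i-q_i^{-1}}.\label{e-rel}
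\end{gather}
The group $T$ acts by conjugation, and $E_i$, $F_i$ have \emph{weights}
$\alpha_i$, $-\alpha_i$. For real $q$ the compact form is given by $E_i^*=F_i$
and $k_i^*=k_i$.

Let $\N_-$ and $\N_+$ be the $Q^+$-graded algebras generated by the $F_i$ and
the $E_i$, respectively. Then $\U=\N_-\ot\N_+\ot\C[T]$. Fix homogeneous bases
of $\N_\pm$. A \emph{monomial} is a product $fet$ of basis elements
$f\in\N_-$, $e\in\N_+$ and of $t\in T$. Its \emph{bidegree} is
$(\mu,\nu)=(\deg f,\deg e)$, and its weight is $\nu-\mu$. The height of
$\mu+\nu$ defines a Hopf algebra filtration of $\U$. The Hopf algebra $\gr\U$
has the same coalgebra as $\U$, and the right hand side of \eqref{e-rel} is
replaced by zero in it.

Besides standard facts on $U_q(\g)$ \cite{BG,Ja} we need two known results.
\begin{itemize}
\item[(K)] The space $\Tor^{\N_\pm}_j(\C,\C)$ has a basis indexed by the
$w\in W$ with $\ell(w)=j$, and the basis vector $w$ has degree $\mu_w$. This
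quantum version of Kostant's theorem follows from the BGG resolution
\cite{HK}.
\item[(D)] The algebra $\Ext^*_{U_q(\g)}(\C,\C)$ is isomorphic to
$H^*(\g)=H^*(G,\C)$. It is an exterior algebra on $r$ generators of odd degree,
with top degree $n$ \cite{Dr}.
\end{itemize}

Let $\U'$ be the subalgebra generated by the $E_i$, $F_i$ and $k_i$, without
the inverses of the $k_i$. By \eqref{e-copr} it is a right coideal. It is
spanned by the monomials $fek_\kappa$ with $\kappa\in Q^+$. We call
$\mu+\nu+\kappa\in Q^+$ the \emph{length} of such a monomial. Lengths and
bidegrees of tensors are defined by adding those of the factors.

\begin{prop}\label{p-hom}
For every finite-dimensional $\A$-comodule $V$ the inclusions $\U'\subset\U$
and $U_q(\g)\subset\U$ induce isomorphisms on $\Ext^*(\C,V)$. These groups
vanish if $V$ is simple and nontrivial, and $H^*(\U)\cong H^*(G,\C)$ as
algebras.
\end{prop}

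\begin{proof}
Let $H$ be one of the three algebras and let $T_H$ be its monoid of group-like
elements. Filter the complex $V^*\ot C(H)$, which is dual to $\Hom(C(H),V)$, by
the height of the bidegree. The first page of the spectral sequence is the
homology of $\gr H$. As $\gr H$ is the smash product of $T_H$ with a twisted
tensor product of $\N_-$ and $\N_+$, this is computed by
\[
H_*\bigl(T_H,\;V^*\ot\Tor^{\N_-}(\C,\C)\ot\Tor^{\N_+}(\C,\C)\bigr).
\]
The coefficients are a sum of weight spaces. On a nonzero weight some $k_i$
acts by a scalar different from $1$, so it contributes nothing. The weight zero
contributes its tensor product with $\bigwedge(T\ot\C)$, for each of the three
algebras. Hence the inclusions induce isomorphisms.

The centre of $\U$ separates a nontrivial simple module $V$ from $\C$, so
$\Ext_\U(\C,V)=0$. The last claim now follows from (D).
\end{proof}

From now on we identify $H^*(\U)$ with $H^*(G,\C)$.

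Let $R$ be the algebra $\gr\U'$, augmented by sending all of $E_i$, $F_i$ and
$k_i$ to zero. It is graded by length and bidegree, and it is a twisted tensor
product of $\N_-$, $\N_+$ and $\C[k_1,\ldots,k_r]$. Therefore
\begin{equation}\label{e-torR}
\Tor^R(\C,\C)\cong\Tor^{\N_-}(\C,\C)\ot\Tor^{\N_+}(\C,\C)\ot
\textstyle\bigwedge(k_1,\ldots,k_r).
\end{equation}
Put
\[
\beta_0=4\rho+\alpha_1+\cdots+\alpha_r .
\]
By (K), the space \eqref{e-torR} is concentrated in homological degrees at most
$n$ and in lengths at most $\beta_0$. Its part of homological degree $n$ is a
line of length $\beta_0$ and bidegree $(2\rho,2\rho)$. Like $\N_\pm$, the
algebra $R$ is an iterated Ore extension of $\C$. So it is Artin--Schelter
regular, and $\Ext_R(\C,\C)$ is a Frobenius algebra
\cite[Corollary~D]{LPWZ}.

\section{A finite calculus and its cohomology}\label{s-cohom}

Let $\K^0\subset C(\U')$ be the span of all chains of monomials whose length is
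at most $\beta_0$. Every monomial other than $1$ has nonzero length, so $\K^0$
is finite-dimensional. Lengths are not increased by multiplication, nor by
passing to left tensor factors of coproducts. Hence $\K^0$ satisfies
\eqref{e-K}. We denote the corresponding calculus by $\Ga_0^\wedge$. For real
$q$ it is a $*$-calculus for the compact form.

\begin{thm}\label{t-cohom}
For the finite calculus $\Ga_0^\wedge$ the map
$\chi:H^*(G,\C)\to H^*(\Ga_0^\wedge)$ is an isomorphism of algebras.
\end{thm}

\begin{proof}
The differential of $V^*\ot C(\U')$ increases neither the length nor the
bidegree. The terms involving the action on $V^*$ or the counit remove a
letter, so they lower the length. Hence the part of the differential which
preserves both gradings is the bar differential of $R$. By \eqref{e-torR} it is
acyclic in every length which is not at most $\beta_0$. So the quotient of
$V^*\ot C(\U')$ by $V^*\ot\K^0$ has an exhaustive increasing filtration with
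acyclic layers, and it is acyclic. Now use Lemma~\ref{l-chains} and
Proposition~\ref{p-hom}.
\end{proof}

\section{Integrals and cyclic homology}\label{s-cyclic}

\subsection{The cyclic module}

Fix $\sigma\in T$. Call an element $x$ of a right $\U$-comodule
\emph{$\sigma$-invariant} if $\delta x=x\ot\sigma$. For a comodule $M$, the
$\sigma$-invariant elements of $\U\ot M$ and of $M\ot\U$ are, respectively, the
elements
\begin{equation}\label{e-inv}
\sigma S^{-1}(m_{[1]})\ot m_{[0]}\qquad\text{and}\qquad
m_{[0]}\ot S(m_{[1]})\sigma,\qquad m\in M .
\end{equation}
The algebra automorphism $\theta(u)=\sigma S^{-2}(u)\sigma^{-1}$ satisfies
$\theta(S(u)\sigma)=\sigma S^{-1}(u)$. So by \eqref{e-inv} the rotation
\[
x^0\ot\cdots\ot x^k\longmapsto\theta(x^k)\ot x^0\ot\cdots\ot x^{k-1}
\]
preserves the $\sigma$-invariant elements of $\U^{\ot(k+1)}$. So do
multiplication of adjacent factors and insertion of $1$. On elements of weight
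$\beta$ the map $\theta$ is a scalar $c(\beta)$, where $c$ is a character of
$Q$. Hence the $(k+1)$st power of the rotation is the identity on tensors of
weight zero. Thus the spaces
\[
Z_k=\{x\in\U^{\ot(k+1)}\mid x\text{ is $\sigma$-invariant of weight zero}\}
\]
form a cyclic module $Z$.

The twist by $\theta$ does not affect the usual operator identities. To see
this, consider the linear category with object set $Q$ whose morphisms
$\lambda'\to\lambda$ are the elements of weight $\lambda-\lambda'$. Send a loop
based at $\lambda$ to $c(\lambda)$ times the tensor product of its arrows. This
maps the ordinary cyclic module of the category onto the twisted cyclic module
of all tensors of weight zero. So the identities quoted below from \cite{CQ}
and \cite{Lo} apply.

By \eqref{e-inv}, applying $\eps$ to $x^0$ identifies $Z_k$ with the part of
weight zero of $\U^{\ot k}$. The normalized complex $\bar Z$ becomes the part
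of weight zero of $C$, and the Hochschild boundary becomes $\partial$. Inner
automorphisms act trivially on $H_*(\U)$, so
\[
\HH_*(Z)=H_*(\U).
\]
For the same reason an integral is homologous to its component of weight zero,
which is again an integral.

The extra degeneracy $s(x)=1\ot x$ is given on $\bar Z$ by
$s(u)=\sigma S^{-1}(u_{[1]})|u_{[0]}$. This vanishes if and only if
$u_{[1]}$ can be taken to be $\sigma$, that is, if $u$ is $\sigma$-invariant.
Consequently
\begin{equation}\label{e-int}
\text{the $\sigma$-integrals of weight zero are the elements of }
\ker s\cap\ker\partial\subset\bar Z .
\end{equation}
Let $\sB$ be Connes' operator. We also write $\sB$ for the map in the exact
sequence
\begin{equation}\label{e-sbi}
\cdots\to\HC_{m+1}\xrightarrow{\sS}\HC_{m-1}\xrightarrow{\sB}\HH_m\to\HC_m
\to\cdots
\end{equation}
which sends a cycle $(y_{m-1},y_{m-3},\ldots)$ to the class of $\sB y_{m-1}$.

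\begin{lemma}\label{l-int}
(i) Let $Y\subset Z$ be a cyclic submodule. Every class in the image of
$\sB:\HC_{m-1}(Y)\to\HH_m(Y)$ is represented by a $\sigma$-integral in
$\bar Y$.

(ii) Let $m>0$. If $m$ is odd or $\sigma$ has finite order, then the class of
every $\sigma$-integral of degree $m$ lies in the image of
$\sB:\HC_{m-1}(Z)\to\HH_m(Z)$.
\end{lemma}

\begin{proof}
On the normalized complex $s\sB=0$. So (i) follows from \eqref{e-int}.

For (ii) we first compute the cohomology of $(\bar Z,s)$. The comodules
$\U\ot C_k$ are injective, and with the maps $s$ they form a resolution of the
trivial comodule. So we have to find the part of weight zero of the groups
$\Ext^j(\C\sigma,\C1)$ in the category of $\U$-comodules. A comodule is the
same as a $T$-graded locally nilpotent module over the graded dual of the
coalgebra $\N_-\ot\N_+$. This dual is again a twisted tensor product of two
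copies of $\N_+$. By (K), the $j$th group has one basis vector, of weight
$\mu_{w'}-\mu_w$, for each pair $(w,w')$ with $\ell(w)+\ell(w')=j$ and
$\sigma=k_{\mu_w+\mu_{w'}}$. Weight zero forces $w=w'$. So $(\bar Z,s)$ is
exact in odd degrees, and in all positive degrees if $\sigma$ has finite order.

Let $\Pi$ be the spectral projection of $\partial s+s\partial$ for the
eigenvalue $0$. It commutes with $\partial$ and $s$, and $\sB=(k+1)\Pi s$ on
$\bar Z_k$ \cite{CQ}. Let $x\in\bar Z_j$ be an integral, with $j>0$, and
suppose that $s$ is exact in degree $j$. Then $x=\Pi x$, and hence $x=\sB y$
for some $y=\Pi y$. If $j\ge2$, then
\[
(j-1)\,s\partial y=\sB\partial y=-\partial x=0 .
\]
So $\partial y$ is an integral of degree $j-2$. It is zero for $j=2$, because
$\partial C_1=0$.

Starting from an integral $z\in\bar Z_m$ and repeating this step, we find
$y_{m-1},y_{m-3},\ldots$ with $\sB y_{m-1}=z$ and
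$\partial y_{j+1}+\sB y_{j-1}=0$. They form the required cycle.
\end{proof}

\begin{lemma}\label{l-sub}
Let $\sigma=k_{\beta_0}$. The elements of $Z$ all of whose tensor factors lie
in $\U'$ form a cyclic submodule $Z'$. Its normalized complex is the part of
weight zero of $\K^0$.
\end{lemma}

\begin{proof}
The first claim is clear, since $\theta(\U')=\U'$.

Let $x\in Z'_k$, let $d$ be maximal among the lengths occurring in $x$, and let
$x_d$ be the corresponding component. By \eqref{e-copr}, the part of $\delta x$
whose left factor has length $d$ is $x_d\ot k_d$. Thus $d=\beta_0$, and all
lengths in $x$ are at most $\beta_0$.

Conversely, let $u$ be a tensor of monomials of $\U'$ of length $d\le\beta_0$.
By \eqref{e-copr} the factors $u_{[1]}$ are products of generators $E_i$,
$F_i$, $k_i$ whose lengths add up to $d$. We have
$S^{-1}(E_i)=-k_i^{-1}E_i$ and $S^{-1}(F_i)=-k_i^{-1}F_i$. Hence
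$\sigma S^{-1}(u_{[1]})\in k_{\beta_0-d}\,\U'\subset\U'$.
\end{proof}

\subsection{The graded pieces}

The filtration of $\U$ induces an exhaustive increasing filtration of $Z$ by
cyclic submodules, and $\gr Z$ is the analogous cyclic module of the Hopf
algebra $\gr\U$. In weight zero only the bidegrees $(\mu,\mu)$ occur. So
\[
\gr Z=\bigoplus_{\mu\in Q^+}Z^\mu .
\]
For $\sigma=k_{\beta_0}$ we have in the same way $\gr Z'=\bigoplus Z'^\mu$. The
proof of Lemma~\ref{l-sub} shows that $Z'^\mu$ consists of the elements of
$Z^\mu$ with all factors in $\gr\U'$.

\begin{lemma}\label{l-pieces}
Let $Y$ be one of the cyclic modules $Z^\mu$, $Z'^\mu$.

(i) We have $\HH_k(Y)=0$ for $k>n$. Further, $\HH(Z^\mu)=0$ unless $\mu=\mu_w$
for some $w$, in which case it is $\bigwedge(T\ot\C)$, shifted in degree by
$2\ell(w)$.

(ii) If $\sigma^{-1}k_{2\mu}$ has infinite order, then $\HC_k(Y)=0$ for
$k\ge n$.

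(iii) If $\sigma^{-1}k_{2\mu}$ has finite order, then
$\sB:\HC(Z^\mu)\to\HH(Z^\mu)$ is zero.
\end{lemma}

\begin{proof}
(i) For $Z^\mu$ this is the computation in the proof of
Proposition~\ref{p-hom}, together with (K). For $Z'^\mu$ filter by length and
use \eqref{e-torR}.

(ii) Let $\xi:T\to\C$ be a homomorphism to the additive group. Then
$D(fet)=\xi(t)fet$ is a derivation of $\gr\U$. It preserves $\gr\U'$, commutes
with $\theta$, and satisfies $\Delta D=(D\ot\id)\Delta$. So $Y$ is preserved
when $D$ is applied to any single tensor factor.

Let $L_D$ be the sum of these operators over all factors. The Cartan homotopy
formula (\cite{Go}, \cite[Section~4.1]{Lo}) provides operators $e_D$ and $E_D$
on $\bar Y$, of degrees $-1$ and $1$, whose graded commutators are
\begin{equation}\label{e-cartan}
[e_D,\partial]=0,\qquad [e_D,\sB]+[E_D,\partial]=L_D,\qquad [E_D,\sB]=0 .
\end{equation}
They are composed of $D$ and the cyclic operators. It follows that
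$L_D\sS=0$ on $\HC(Y)$.

Let $x\in Y$. In $\gr\U$ the group-like part of $\delta$ multiplies a tensor of
monomials $f_ie_it_i$ of bidegree $(\mu,\mu)$ by $k_{2\mu}\prod t_i$. As $x$ is
$\sigma$-invariant, this element equals $\sigma$ for every tensor occurring in
$x$. Hence
\begin{equation}\label{e-scalar}
L_D=\xi(\sigma k_{2\mu}^{-1})\,\id\quad\text{on }Y .
\end{equation}
In case (ii) we can choose $\xi$ so that this scalar is nonzero. Then $\sS=0$,
and by \eqref{e-sbi} the group $\HC_k(Y)$ embeds into $\HH_{k+1}(Y)$. Now apply
(i).

(iii) We may assume $\mu=\mu_w$. By \eqref{e-scalar} we have $L_D=0$ for all
$\xi$. Let $v$ be a formal variable. By \eqref{e-cartan} the operators
$e_D+vE_D$ preserve the cycles of $(\bar Y[[v]],\partial+v\sB)$. The class of
top degree in $\HH(Y)$ lifts to such a cycle, because the obstructions lie in
$\HH(Y)$ in higher degrees.

Up to sign, $e_D$ is the cap product with $\xi$, so it acts on
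$\bigwedge(T\ot\C)$ by contraction. The contractions generate this space from
its top class. Hence every class in $\HH(Y)$ lifts to a cycle. So the spectral
sequence from Hochschild to cyclic homology degenerates, which is the claim.
\end{proof}

\section{Volume forms}\label{s-main}

We can now prove the main theorem.

\begin{thm}\label{t-main}
Let $G$ be a simply connected complex simple Lie group of dimension $n$, and
let $q$ be transcendental. The calculus $\Ga_0^\wedge$ of
Theorem~\ref{t-cohom} has a quotient $\Ga^\wedge=\A\ot\La$ with the following
properties.
\begin{itemize}
\item[(a)] It is finite and has an essential volume form of degree $n$, with
modulus $k_{\beta_0}$.
\item[(b)] The products $\La^k\times\La^{n-k}\to\La^n$ are nondegenerate.
\item[(c)] The associated integral vanishes on exact forms and induces
nondegenerate pairings $H^k(\Ga^\wedge)\times H^{n-k}(\Ga^\wedge)\to\C$.
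\item[(d)] The homomorphism $\chi:H^*(G,\C)\to H^*(\Ga^\wedge)$ is injective.
\item[(e)] The tangent space contains all $E_i$ and $F_i$. In particular the
calculus is connected.
\item[(f)] If $q$ is real, it is a $*$-calculus for the compact form.
\end{itemize}
\end{thm}

\begin{proof}
Let $\sigma=k_{\beta_0}$. Since $\beta_0\notin2Q$, the element
$\sigma^{-1}k_{2\mu}$ has infinite order for every $\mu\in Q^+$. By
Lemma~\ref{l-pieces}(ii) we have $\HC_n(Z'^\mu)=0$ for all $\mu$, and hence
$\HC_n(Z')=0$. So $\sB:\HC_{n-1}(Z')\to\HH_n(Z')$ is surjective.

By Lemma~\ref{l-sub} and Theorem~\ref{t-cohom},
$\HH_n(Z')=H_n(\U)\cong\C$. Therefore Lemma~\ref{l-int}(i) yields an essential
$\sigma$-integral $z\in\K^0_n$ of weight zero. If $q$ is real, then $z^*$ is
also such an integral, because $\sigma^*=\sigma$. One of $z+z^*$ and
$\mathrm{i}(z-z^*)$ is essential, so we may assume $z^*=z$.

Let $\Ga^\wedge$ be the quotient given by Lemma~\ref{l-frob}. Then (a), (b),
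(c) and (f) hold. Every nonzero ideal of the exterior algebra $H^*(G,\C)$
contains $H^n(G,\C)$, so (a) implies (d).

It remains to prove (e). A chain of weight zero in $\K^0$ has bidegree
$(\mu,\mu)$ with $2\mu\le\beta_0$, hence with $\mu\le2\rho$. So the pair
consisting of the length $\beta_0$ and the bidegree $(2\rho,2\rho)$ is the
largest one occurring. Let $z_0$ be the corresponding component of $z$. The
remaining components span a subcomplex, which by \eqref{e-torR} has no homology
in degree $n$. Since $z$ is essential, $z_0$ represents a nonzero class in
$\Tor_n^R(\C,\C)$.

Let $F_i^\vee\in\Ext^1_R(\C,\C)$ be the class dual to the generator $F_i$. As
$\Ext_R(\C,\C)$ is Frobenius, there is a cocycle $\varphi$ of degree $n-1$,
homogeneous in length and bidegree, with $(F_i^\vee\ot\varphi)(z_0)\neq0$.
Regard $\varphi$ as a functional on $C_{n-1}(\U')$ by means of the monomial
basis. The element $(\id\ot\varphi)(z)$ has length at most $\alpha_i$ and
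weight $-\alpha_i$. So it is a multiple of $F_i$, with coefficient
$(F_i^\vee\ot\varphi)(z_0)$. By Lemma~\ref{l-frob}(i) the tangent space
contains $F_i$, and in the same way it contains $E_i$. A vector annihilated by
all $E_i$ and $F_i$ is invariant, so the calculus is connected.
\end{proof}

Next we ask which moduli are possible.

\begin{defin}
An element $\sigma\in T$ is \emph{singular} if $\sigma^{-1}k_{2(\rho-w\rho)}$
has finite order for some $w\in W$.
\end{defin}

\begin{thm}\label{t-mod}
Let $\sigma\in T$.

(i) If $\sigma$ is not singular, then there is a finite calculus with an
essential volume form of degree $n$ and modulus $\sigma$. It has the properties
(b), (c) and (d) of Theorem~\ref{t-main}.

(ii) If $\sigma$ has finite order, then no $\sigma$-integral of positive degree
is essential. If $\sigma$ is singular, then no $\sigma$-integral of odd degree
is essential.

In particular, for groups of odd rank the condition in (i) is necessary and
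sufficient.
\end{thm}

\begin{proof}
(i) By Lemma~\ref{l-pieces}(i) and (ii) we have $\HC_n(Z^\mu)=0$ for every
$\mu$. Hence $\HC_n(Z)=0$, and Lemma~\ref{l-int}(i) gives an essential
$\sigma$-integral of degree $n$. It lies in some space \eqref{e-K}, and
Lemma~\ref{l-frob} applies.

(ii) Elements of finite order are singular, with $w=e$. So let $\sigma$ be
singular. By Lemma~\ref{l-int}(ii) it suffices to show that
$\sB:\HC(Z)\to\HH(Z)$ is zero.

For any cyclic module with finite-dimensional total Hochschild homology, the
sequence \eqref{e-sbi} gives
\begin{equation}\label{e-count}
\dim\HC_k+\dim\HC_{k+1}=\dim\HH-2\operatorname{rank}\sB
\qquad\text{for large $k$,}
\end{equation}
where the right hand side refers to the sum over all degrees.

There is exactly one $w$ for which $\sigma^{-1}k_{2\mu_w}$ has finite order. By
Lemma~\ref{l-pieces}(i) and (ii), all pieces $Z^\mu$ with $\mu\neq\mu_w$ have
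no cyclic homology in degrees $k\ge n$. So $\HC_k(Z)\cong\HC_k(Z^{\mu_w})$ for
$k>n$. By Lemma~\ref{l-pieces}(i) and (iii), the left hand side of
\eqref{e-count} equals $2^r$ for $Z^{\mu_w}$, and hence for $Z$. On the other
hand, $\dim\HH(Z)=\dim H^*(G,\C)=2^r$. So \eqref{e-count} shows that $\sB=0$
for $Z$.

The last assertion follows because $n\equiv r\pmod 2$.
\end{proof}

By the classification of Baumann and Schmitt \cite{BS}, the tangent space of a
finite-dimensional bicovariant first order calculus over $\A$ lies in the
product of the centre of $G$ with the locally finite part of the simply
connected form of $U_q(\g)$. So it lies in $\U$, and $\chi$ is defined for all
such calculi.

\begin{cor}\label{c-bicov}
Let $\Ga^\wedge$ be a finite bicovariant calculus over $\mathcal{O}_q(G)$ with
a volume form of degree $m>0$. Then $\chi(H^m(G,\C))=0$. In particular, if
$\chi$ is injective, then $m>\dim G$.
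\end{cor}

\begin{proof}
The line $\La^m$ is a Yetter--Drinfeld module over $\A$. Its coaction is
trivial, since $\A$ has no nontrivial one-dimensional comodules. So the modulus
satisfies $\sigma(a_{(2)})S(a_{(1)})a_{(3)}=\sigma(a)1$ for all $a\in\A$, which
means that $\sigma$ is central in $\A^\circ$. Then $\sigma(\alpha_i)=1$ for all
$i$, and $\sigma$ has finite order. By Theorem~\ref{t-mod}(ii) the volume form
is not essential.

If $\chi$ is injective, then $H^n(\La)\neq0$, so $m\ge n$. The case $m=n$ has
just been excluded.
\end{proof}

\section{The case of $\mathrm{SL}_q(2)$}\label{s-sl2}

In the notation of \cite{H} our element $k_1$ is $K^2$, and our two Chevalley
generators are multiples of $FK$ and $KE$. We have $\beta_0=3\alpha_1$. So the
integral in Theorem~\ref{t-main} has three letters of length $\alpha_1$, and
the tangent space is spanned by $FK$, $KE$ and $K^2-1$. This is item~18 of the
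list in \cite[Subsection~5.2]{H}.

For each of the eleven calculi of \cite{H} the modulus of the volume form is
the product of the diagonal entries of the triangular matrix $(f^i_j)$
tabulated there. In the order of the tables one finds
\[
K^8,\ K^{12},\ K^{-4},\ K^{-2},\ \eps_-K^{-2},\ K^{-8},\ K^{12},\ K^{-4},\
K^8,\ K^6,\ \eps_-K^6 .
\]
The singular elements are $1$ and $K^4$, up to factors of finite order. They
are absent from this list, in agreement with Theorem~\ref{t-mod}. The
bicovariant $4D_\pm$-calculi have a volume form of degree four, in agreement
with Corollary~\ref{c-bicov}.

\begin{rems}
1. The integral of Theorem~\ref{t-main} is a closed twisted graded trace in the
sense of \cite{KMT}. Thus
$(a_0,\ldots,a_n)\mapsto\int a_0\,\dif a_1\wedge\cdots\wedge\dif a_n$ is a
left-invariant twisted cyclic cocycle of degree $\dim G$ on
$\mathcal{O}_q(G)$. We make no claim about its class in twisted cyclic
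cohomology.

2. For $\mathrm{SL}_q(2)$ the injection in Theorem~\ref{t-main}(d) is an
isomorphism, by \cite{H}. Whether the integral $z$ can always be chosen so that
this holds remains open. So does the necessity of the condition in
Theorem~\ref{t-mod}(i) for groups of even rank and $w\neq e$.
\end{rems}

\end{document}
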